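\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\he}{\hat{\mathbf e}}
\newcommand{\ha}{\hat a}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\I}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
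\newtheorem{rmk}{Remark}[section]

\title{On the largest eigenvalues of a Hermitian random matrix model with spiked external source: singular and non-smooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Wang found the limit laws of the top eigenvalues of the Hermitian matrix model with an external source of finite rank, assuming that the potential is real analytic and regular and that the spikes are distinct. We remove these three assumptions. The laws of the outliers and the discontinuous transitions hold for every locally H\"older potential, given only a second order expansion at the points where the outliers sit. The continuous transition holds under a smoothness condition of order $3/2$ at the edge, and this exponent is sharp. Singular potentials behave differently from regular ones. A singular edge always forces a discontinuous transition. A singular point outside the support can produce a new transition: for analytic potentials only half of the critical spikes then create an outlier, and the outliers follow a Gaussian matrix coupled to a quartic rectangular matrix model.
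\end{abstract}

\section{Introduction}

Let $V:\R\to\R$ be continuous, with $V(x)/|x|\to+\infty$ as $|x|\to\infty$. The Hermitian matrix model with potential $V$ and spiked external source is the probability density
\begin{equation}\label{model}
 \frac1{Z_n}e^{-n\Tr(V(M)-AM)},\qquad A=\diag(a_1,\dots,a_m,0,\dots,0),
\end{equation}
on $n\times n$ Hermitian matrices. The number $m$ is fixed. The \emph{spikes} $a_1\ge\dots\ge a_m$ are real, may coincide, and may depend on $n$; we assume that each of them converges. We are interested in the top eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $M$ as $n\to\infty$.

The case $V(x)=x^2/2$ was solved by P\'ech\'e \cite{Pe}, after the work of Baik, Ben Arous and P\'ech\'e \cite{BBP} on Wishart matrices. Spikes below $1$ leave the Tracy--Widom law intact. Each spike above $1$ detaches one eigenvalue from the spectrum. In a window of width $n^{-1/3}$ around $1$ one sees a deformation of the Airy process, the BBP transition.

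Baik and Wang \cite{BW1,BW2} proved that these laws are universal among real analytic potentials that are regular in the sense of \cite{DKMVZ}. They also found that for non-convex potentials the top eigenvalues can jump. Their theorems are proved for distinct spikes. Bertola, Buckingham, Lee and Pierce \cite{BBLP1,BBLP2} treated equal spikes of slowly growing multiplicity, again for regular analytic potentials, and Wang \cite{Wa} treated real and quaternion matrices with a source of rank one. The asymptotics of spherical integrals of Guionnet and Husson \cite{GH} require no smoothness, but they are on the exponential scale and do not see fluctuations.

In this paper $V$ need not be analytic or regular. We show that the laws of \cite{BW2} depend on $V$ only through its behavior at the points where the top eigenvalues lie, and we find what replaces them when the regularity of $V$ fails there.

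\subsection{Comparison of different external sources}

Our starting point is a monotonicity property. It reduces a general source to one whose spikes form a single cluster. For $\ba\in\R^N$ let $\lambda(\ba)$ be the decreasingly ordered eigenvalues of the $N\times N$ model with source $\diag(\ba)$, the factor $n$ in \eqref{model} being kept fixed. Write $X\preceq Y$ if $\E F(X)\le\E F(Y)$ for all bounded, coordinatewise increasing $F$.

\begin{thm}\label{t:comp}
{\rm(a)} If $\ba\le\ba'$ coordinatewise, then $\lambda(\ba)\preceq\lambda(\ba')$.

{\rm(b)} If $\ba'$ is obtained from $\ba$ by deleting any one coordinate, then
\[
 (\lambda_2,\dots,\lambda_N)(\ba)\preceq\lambda(\ba')\preceq(\lambda_1,\dots,\lambda_{N-1})(\ba).
\]
\end{thm}

For the Gaussian potential these are the inequalities of Weyl and Cauchy. In general they follow from total positivity \cite{KR}; see \cite[Section 12]{KT} for closely related determinant inequalities.

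\subsection{Assumptions on the potential and preliminary notation}

\emph{Throughout the paper $V$ is locally H\"older continuous.} Any further assumption is stated where it is used. Let $\mu$ be the equilibrium measure of $V$, and put
\[
 \e=\max\supp\mu,\qquad g(z)=\int\log(z-x)\,d\mu(x),\qquad U=\Re g .
\]
The function $U$ is continuous on $\C$, and there is a constant $\ell$ such that
\[
 \phi:=V+\ell-2U\ge0\ \text{ on }\R,\qquad \phi=0\ \text{ on }\supp\mu;
\]
see \cite[Chapter I]{ST}. Set
\[
 \he=\max\{x:\phi(x)=0\}\ge\e,\qquad \ha=g'(\he+)\in(0,\infty].
\]
A regular potential has $\he=\e$ and $\ha=V'(\e)/2$. As in \cite{BW1}, define for $a>0$
\[
 G(z;a)=g(z)-V(z)+az,\qquad H(z;a)=-g(z)+az+\ell,
\]
so that $H-G=\phi$ on $[\e,\infty)$. Let $c(a)$ be the minimizer of the convex function $H(\cdot;a)$ on $[\he,\infty)$. Then $c(a)>\he$ exactly when $a<\ha$. The \emph{critical value} is
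\begin{equation}\label{ac}
 a_c=\inf\{a>0:\ G(x;a)>H(c(a);a)\text{ for some }x>c(a)\}.
\end{equation}
For $a'>a$ and $x>c(a)$ we have $c(a')\le c(a)$ and
\[
 G(x;a')-H(c(a');a')\ge G(x;a)-H(c(a);a)+(a'-a)(x-c(a)).
\]
Hence the set in \eqref{ac} is the open half-line $(a_c,\infty)$, and for $a<a_c$ we have $G(x;a)<H(c(a);a)$ for all $x>c(a)$. Also $a_c>0$, because $c(a)\to\infty$ as $a\downarrow0$ and $\phi$ grows superlinearly.

By a \emph{maximizer} we mean a point where $G(\cdot;a)$ attains its maximum over $[c(a),\infty)$. A maximizer $x_0$ is \emph{nondegenerate, with curvature $\sigma>0$}, if $G(x_0+t;a)=G(x_0;a)-\sigma t^2/2+o(t^2)$.

Statements about the eigenvalues near $\e$ use one of the following two hypotheses.
\begin{itemize}
\item[(A)] $V$ is real analytic, and not necessarily regular. By \cite{DKM}, $\supp\mu$ is then a finite union of intervals, and the density of $\mu$ is asymptotic to $\pi^{-1}\beta^\varrho(\e-x)^{\varrho-1}$ as $x\uparrow\e$, for some $\beta>0$ and $\varrho\in\{\frac32,\frac72,\frac{11}2,\dots\}$.
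\item[(S)] We have $\he=\e$, and $\mu([\e-t,\e])\sim\frac2{3\pi}(\beta t)^{3/2}$ as $t\downarrow0$ for some $\beta>0$. Moreover $V$ is differentiable at $\e$, and for some $\theta>0$
\begin{equation}\label{flat}
 t^{-3/2}\big(V(\e+t\xi)-V(\e)-V'(\e)t\xi\big)\to0\quad\text{in }C^\theta[-1,1]\text{ as }t\downarrow0 .
\end{equation}
In this case we put $\varrho=3/2$.
\end{itemize}
Condition \eqref{flat} holds if $V$ is $C^1$ near $\e$ and $V'(x)-V'(\e)=o(|x-\e|^{1/2})$. By interpolation with the H\"older continuity of $V$, it also holds under the pointwise condition
\[
 V(x)=V(\e)+V'(\e)(x-\e)+O(|x-\e|^{3/2+\epsilon}).
\]
Regular analytic potentials satisfy (S). Under (A) or (S) we have $\phi'(\he+)=0$ (see Lemma~\ref{l:scale}), and therefore $a_c\le\ha$.

The \emph{edge process} $\xi_1>\xi_2>\cdots$ is the determinantal process with the kernel $K^{(\varrho)}$ of \eqref{Kstar} below. For $\varrho=3/2$ this is the Airy kernel. For larger $\varrho$ it is the kernel of the higher order Tracy--Widom laws of \cite{CIK}, with all deformation parameters equal to zero.

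\subsection{Statement of main results}

Convergence of sequences of eigenvalues is in the sense of finite dimensional distributions. We write $\mathrm{GUE}_k$ for a $k\times k$ Hermitian matrix with density proportional to $e^{-\Tr X^2/2}$.

\subsubsection{Sub-critical case}

The case $p=0$ of the first theorem is the sub-critical case proper.

\begin{thm}[eigenvalues at the edge]\label{t:edge}
Assume {\rm(A)} or {\rm(S)}. Suppose that $\lim a_j>a_c$ for $j\le p$ and $\lim a_j<a_c$ for $j>p$. Then $\lambda_1,\dots,\lambda_p$ exceed some fixed $b>\he$ with probability tending to one, and
\[
 \big(\beta n^{1/\varrho}(\lambda_{p+j}-\e)\big)_{j\ge1}\Longrightarrow(\xi_j)_{j\ge1}.
\]
\end{thm}

\subsubsection{Super-critical case}

The next two theorems need neither (A) nor (S).

\begin{thm}[outliers]\label{t:out}
Let $a>a_c$ have a unique maximizer $x_0$, nondegenerate with curvature $\sigma$. Suppose that $\sqrt{n/\sigma}\,(a_j-a)\to\alpha_j\in[-\infty,\infty]$ for every $j$, and that the finite limits are $\alpha_{p+1},\dots,\alpha_{p+r}$, where $r\ge1$. Then $\big(\sqrt{n\sigma}(\lambda_{p+j}-x_0)\big)_{j\le r}$ converges in law to the eigenvalues of $\mathrm{GUE}_r+\diag(\alpha_{p+1},\dots,\alpha_{p+r})$.
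\end{thm}

Nothing is assumed about the spikes outside the cluster; they may, for example, be critical. The following theorem covers the jumps at the secondary critical values and the jump at $a_c$ together.

\begin{thm}[jump transitions]\label{t:jump}
Suppose that one of the following holds.
\begin{itemize}
\item[\rm(i)] $a>a_c$, and there are exactly two maximizers $x_1<x_2$, nondegenerate with curvatures $\sigma_1,\sigma_2$.
\item[\rm(ii)] $a=a_c<\ha$, and there is exactly one maximizer $x_2$, nondegenerate with curvature $\sigma_2$. In this case put $x_1=c(a)$.
\end{itemize}
Fix $k\in\{1,\dots,m\}$. There is a sequence $\tau_n=O(\log n)$, depending only on $V,a,m,k$, with the following property. Let $a_j=a+(\tau_n+\alpha_j)/n$ with fixed real $\alpha_j$, and let $\cN$ be the number of eigenvalues above $(x_1+x_2)/2$. Then
\[
 \Prob(\cN=l)\to\frac{R_l}{R_{k-1}+R_k}\quad(l=k-1,k),\qquad R_l=\E\,e^{(x_2-x_1)\Tr(\diag(\alpha)\Pi_l)},
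\]
where $\Pi_l$ is a uniformly random orthogonal projection of rank $l$ in $\C^m$.

Given $\cN=l$, the vector $(\sqrt{n\sigma_2}(\lambda_j-x_2))_{j\le l}$ converges to the eigenvalues of $\mathrm{GUE}_l$. In case {\rm(i)}, $(\sqrt{n\sigma_1}(\lambda_{l+j}-x_1))_{j\le m-l}$ converges to the eigenvalues of $\mathrm{GUE}_{m-l}$. Under {\rm(A)} or {\rm(S)} the remaining eigenvalues, scaled as in Theorem~\ref{t:edge}, converge to the edge process. These limits are independent.
\end{thm}

\subsubsection{Critical case}

It remains to consider $a_c=\ha$. For $\alpha\in\R^r$ let
\begin{equation}\label{Kalpha}
 K_\alpha(x,y)=\frac1{(2\pi i)^2}\iint e^{v^3/3-xv-t^3/3+yt}\prod_{j=1}^r\frac{v-\alpha_j}{t-\alpha_j}\,\frac{dv\,dt}{v-t}.
\end{equation}
Here $t$ runs from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$ to the right of all $\alpha_j$, and $v$ runs from $\infty e^{-\pi i/3}$ to $\infty e^{\pi i/3}$ to the right of the $t$-contour. This is the BBP kernel \cite{BBP,DF}. In the notation of \cite{BW2}, its largest point has distribution function $F_r(T;-\alpha_1,\dots,-\alpha_r;1)$.

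\begin{thm}[critical case 1: transition at the edge]\label{t:bbp}
Assume {\rm(S)}, so that $\ha=V'(\e)/2$, and assume that $G(x;\ha)<G(\e;\ha)$ for all $x>\e$. Suppose that $\beta^{-1}n^{1/3}(a_j-\ha)\to\alpha_j\in[-\infty,\infty]$ for every $j$. Let $p$ be the number of limits equal to $+\infty$, and let $\alpha$ be the list of finite limits. Then $\big(\beta n^{2/3}(\lambda_{p+j}-\e)\big)_{j\ge1}$ converges to the points of the determinantal process with kernel $K_\alpha$.
\end{thm}

\begin{rmk}
The exponent $3/2$ in \eqref{flat} is sharp. Take $V(x)=x^2/2+(x-2)_+^{3/2}$. The equilibrium measure is the semicircle law, and all hypotheses hold except that the left side of \eqref{flat} is bounded without tending to zero. The eigenvalue law is that of the Gaussian model, tilted by $\exp(-\sum_i(\zeta_i)_+^{3/2})$, where $\zeta_i=n^{2/3}(\lambda_i-2)$. For finite $\alpha_j$ and $T\le0$, the limit of $\Prob(\zeta_1\le T)$ is thus the BBP value divided by a constant smaller than one.
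\end{rmk}

The last theorem concerns $\he>\e$. Without a source, such a point marks the birth of a new cut \cite{Ey,Cl,BL}.

\begin{thm}[critical case 2: transition at a singular exterior point]\label{t:new}
Suppose that $\he>\e$, that $\phi(\he+t)=\sigma t^2/2+o(t^2)$ with $\sigma>\kappa:=-g''(\he)$, and that $G(x;\ha)<G(\he;\ha)$ for all $x>\he$. Let $a_j=\ha+\alpha_j/\sqrt n$ with fixed real $\alpha_j$. Fix $b<\he$ close to $\he$, and let $\cN$ be the number of eigenvalues above $b$.
\begin{itemize}
\item[\rm(a)] There is a bounded sequence $k_n$ with $\Prob(\cN\in\{k_n,k_n+1\})\to1$. Under {\rm(A)},
\[
 \Prob\big(\cN\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\}\big)\to1,
\]
and each of these values has probability bounded away from zero.
\item[\rm(b)] Given $\cN=k$, the vector $(\sqrt n(\lambda_j-\he))_{j\le k}$ converges in law to the eigenvalues of $X$, where the $k\times k$ Hermitian matrix $X$ and the $m\times k$ complex matrix $W$ have joint density proportional to
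\begin{equation}\label{XW}
 \exp\Big(-\frac\sigma2\Tr X^2+\Tr WXW^*-\frac1{2\kappa}\Tr\big(WW^*-\diag(\alpha)\big)^2\Big).
\end{equation}
Under {\rm(A)} the remaining eigenvalues converge, independently, to the edge process.
\end{itemize}
\end{thm}

\begin{rmk}
Theorem~\ref{t:new} applies to quartic potentials. Given $\he>2$, choose $e_1\in(2,\he)$ so that $\int_2^{\he}(x-e_1)(x-\he)\sqrt{x^2-4}\,dx=0$. There is a quartic $V$ with $\supp\mu=[-2,2]$ and
\[
 \phi'(x)=\frac{(x-e_1)(x-\he)\sqrt{x^2-4}}{1+e_1\he},\qquad x>2;
\]
see \cite{Cl}. Here $\phi''\ge\sigma$ on $[\he,\infty)$. As $\he\to\infty$ we have $e_1\sim\he/2$, $\sigma\to1$ and $\kappa\to0$. Thus $G(\cdot;\ha)$ is strictly concave on $[\he,\infty)$ for large $\he$.
\end{rmk}

\begin{rmk}\label{r:tri}
Let $V$ be analytic, and exclude the case $\he=\e$, $\varrho=3/2$. Then $\kappa=-g''(\he+)>0$ and $\sigma=\phi''(\he+)\ge0$ are finite, and $G(\cdot;\ha)$ has first derivative $0$ and second derivative $\kappa-\sigma$ at $\he$. If $\sigma<\kappa$, it follows that $a_c<\ha$. This always happens when $\he=\e$ is a singular edge, since then $\sigma=0$. So \emph{there is no higher order BBP transition in this model}. (For additive perturbations, discontinuous transitions at flat edges are discussed in \cite{BBCR}.) Every analytic potential therefore falls into one of three classes:
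\[
 a_c<\ha;\qquad a_c=\ha,\ \he=\e,\ \varrho=\tfrac32;\qquad a_c=\ha,\ \he>\e,\ \sigma\ge\kappa .
\]
They are the subjects of Theorems~\ref{t:jump}(ii), \ref{t:bbp} and~\ref{t:new}.
\end{rmk}

\begin{rmk}
Some cases are not settled here. For degenerate maximizers, or more of them than Theorem~\ref{t:jump} allows, Proposition~\ref{p:loc} reduces the problem to an $m$-dimensional integral, but we do not write out the limits. We do not treat the borderline cases $\sigma=\kappa$ and $G(x;\ha)=G(\he;\ha)$ with $x>\he$. Theorem~\ref{t:bbp} does not give the fluctuations of the $p$ escaping eigenvalues.
\end{rmk}

\subsection{Comments on the proofs and organization of the paper}

Section~\ref{s:null} states the facts we need about ensembles without a source. Sections~\ref{s:out}, \ref{s:jump} and~\ref{s:new} rest on a contour integral for the eigenvalue density, whose rank one version is used in \cite{Wa}. It expresses the law of the outliers through averages of characteristic polynomials. These averages are positive and vary slowly, which replaces the theta function analysis of \cite{BW2}. Section~\ref{s:bbp} uses the finite rank form of the correlation kernel \cite{Ba} and a change of basis adapted from \cite[Section 6]{BW2}.

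Without a source, the Airy limit is known for non-analytic potentials under global smoothness or structure assumptions \cite{MM,LL,BEY}. We also need Cauchy transforms and uniform tail bounds, so Section~\ref{s:proofs} gives a direct proof of what we use. It combines the matrix of Fokas, Its and Kitaev \cite{FIK}, the discretization of potentials \cite{ST}, and normal families in the spirit of \cite{LL}. Theorem~\ref{t:comp} is proved in Section~\ref{s:comp}.

\section{Ensembles without external source}\label{s:null}

From now on the matrix size is an integer $N$ with $N-n$ bounded, and the factor $n$ in the exponent is retained. Positive constants $C,c_0,\epsilon$ do not depend on $n$. We write $\Delta(y)=\prod_{i<j}(y_i-y_j)$ and $\br\zeta=2+|\zeta|$.

Fix $b\le B$ with $\supp\mu\subset(-B,b)$. A sequence of weights $w=f_ne^{-nV}1_{[-B,b]}$ is \emph{admissible} if the functions $\log f_n$ are uniformly bounded and uniformly Lipschitz. The corresponding \emph{admissible ensemble} consists of $N$ points $\lambda_i$ with density proportional to $\Delta(\lambda)^2\prod w(\lambda_i)$. Its expectation is $\E_N$, and $\chi(z)=\prod(z-\lambda_i)$. Let $p_j$ be the orthonormal polynomials of $w$, and $h_j$ the squared norms of the monic ones. Put $K_N(x,y)=\sum_{j<N}p_j(x)p_j(y)$. The partition function over ordered configurations is $D_N=h_0\cdots h_{N-1}$. The results below hold for every admissible sequence, and hence uniformly over factors $f_n$ with given bounds.

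\begin{prop}\label{p:macro}
For an admissible ensemble the following hold.
\begin{itemize}
\item[\rm(a)] $K_N(z,\bar z)\le n^C\br z^Ce^{2nU(z)-n\ell}$ for all $z\in\C$.
\item[\rm(b)] $\log h_N=n\ell+O(\log n)$.
\item[\rm(c)] The function $\E_N\log|\chi(z)|-nU(z)$ and its gradient are $O(\log n)$, locally uniformly in $\C\setminus[-B,b]$.
\end{itemize}
Under {\rm(A)}, $O(\log n)$ can be replaced by $O(1)$, and in {\rm(a)} the factor $n^C$ can be replaced by $C$ on compact sets disjoint from $\supp\mu$.
\end{prop}

Since $K_N(x,x)$ decreases when the weight increases, (a) bounds the one-point function of the source-free model on $\R$ by $n^C\br x^Ce^{-n\phi(x)}$. The source tilts the law of the eigenvalues by a factor between $e^{-Cn\max|\lambda_i|}$ and $e^{Cn\max|\lambda_i|}$. As $\phi$ grows superlinearly, for large $B$ all eigenvalues of \eqref{model} lie in $[-B,B]$ with probability $1-O(e^{-n})$. We therefore replace $e^{-nV}$ by $e^{-nV}1_{[-B,B]}$ in all proofs.

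For the rest of this section assume (A) or (S). Let $P$ be the Taylor polynomial of $(V+\ell)/2$ at $\e$ of degree $\varrho-\frac12$, and put
\[
 u=U-\Re P,\qquad r=V+\ell-2P .
\]
Thus $r-2u=\phi$ on $\R$.

\begin{lemma}\label{l:scale}
As $t\downarrow0$, we have $t^{-\varrho}u(\e+t\zeta)\to-\beta^\varrho\Re\zeta^\varrho/\varrho$ locally uniformly off $(-\infty,0]$, and $t^{-\varrho}r(\e+t\,\cdot)\to0$ in $C^\theta[-1,1]$. Moreover $u(z)\le C|z-\e|^\varrho$ on bounded sets, and $g'(\e+)=V'(\e)/2$.
\end{lemma}

We pass to the variable $\zeta$ defined by $z=\e+s\zeta$, where $s=(\beta n^{1/\varrho})^{-1}$. Let $U_n,P_n,u_n,r_n$ denote $nU,nP,nu,nr$ as functions of $\zeta$, and let $I_n$ be the image of $[-B,b]$. Up to a constant factor, an admissible weight becomes
\[
 \omega=e^{-2P_n}\hat\omega,\qquad \hat\omega(\xi)=\frac{f_n(\e+s\xi)}{f_n(\e)}e^{-r_n(\xi)}1_{I_n}(\xi),
\]
and $\hat\omega\to1$ locally uniformly. Whenever we work in this variable, $p_j$, $h_j$ and $K_N$ refer to $\omega$. Define the column vectors
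\[
 \bp_N=\big(p_N,\ \sqrt{h_N/h_{N-1}}\,p_{N-1}\big)^t,\qquad \bq_N(z)=\int\frac{\bp_N(y)\omega(y)}{z-y}\,dy .
\]
Write $\wedge$ for the determinant of two vectors. The Christoffel--Darboux formula gives
\begin{equation}\label{CD}
 K_N(x,y)=\frac{\bp_N(x)\wedge\bp_N(y)}{x-y},\qquad \bp_N(x)\wedge\bq_N(z)=1-(z-x)\int\frac{K_N(x,y)\omega(y)}{z-y}\,dy .
\end{equation}

The limit is described by a pair of $\C^2$-valued functions $\bp_*,\bq_*$ with the following properties.
\begin{itemize}
\item[(M1)] $\bp_*$ is entire, $\bq_*$ is analytic off $\R$ with continuous boundary values, $\bq_{*,+}-\bq_{*,-}=-2\pi i\,\bp_*$ on $\R$, and $\bp_*\wedge\bq_*=1$.
\item[(M2)] $|\bp_*(\zeta)|\le C\br\zeta e^{-\Re\zeta^\varrho/\varrho}$ and $|\bq_*(\zeta)|\le C\br\zeta e^{\Re\zeta^\varrho/\varrho}$.
\item[(M3)] As $x\to-\infty$, the entries of $\bp_*(x)$ are nonzero constant multiples of $|x|^{-1/4}(\cos\vartheta+o(1))$ and $|x|^{1/4}(\sin\vartheta+o(1))$, where $\vartheta=|x|^\varrho/\varrho-\pi/4$.
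\end{itemize}
For $\varrho=3/2$ we take $\bp_*=(\Ai,\Ai')^t$ and $\bq_*=\pi(\Bi\mp i\Ai,\ \Bi'\mp i\Ai')^t$ for $\pm\Im\zeta>0$. For larger $\varrho$ they are, up to constants, the columns of the solution of the model Riemann--Hilbert problem for a singular edge, with the lens jumps undone. That solution exists by \cite[Section 5]{DKMVZ}; see also \cite{CIK}. Put
\begin{equation}\label{Kstar}
 K^{(\varrho)}(x,y)=\frac{\bp_*(x)\wedge\bp_*(y)}{x-y},\qquad \hat K_N(x,y)=e^{-P_n(x)-P_n(y)}K_N(x,y).
\end{equation}

\begin{prop}\label{p:edge}
Assume {\rm(A)} or {\rm(S)}. For every admissible ensemble there are matrices $\mathbf G_n\in SL_2(\C)$ such that
\[
 \hat\bp=e^{-P_n}\mathbf G_n\bp_N\to\bp_*,\qquad \hat\bq=e^{P_n}\mathbf G_n\bq_N\to\bq_*,
\]
locally uniformly on $\C$ and on $\C\setminus\R$ respectively. With $L(\zeta)=\br\zeta(1+1/\dist(\zeta,I_n))$,
\begin{equation}\label{apriori}
 |\hat\bp(\zeta)|\le C\br\zeta^Ce^{u_n(\zeta)},\qquad |\hat\bq(\zeta)|\le CL(\zeta)^Ce^{-u_n(\zeta)},\qquad \hat K_N(\zeta,\bar\zeta)^{1/2}\le C\br\zeta^Ce^{u_n(\zeta)} .
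\end{equation}
On bounded sets, $\hat\bq(\zeta)=O(\log(2+1/|\Im\zeta|))$. The rescaled top points of the ensemble converge to the edge process.
\end{prop}

Two standard facts are used repeatedly.
\begin{itemize}
\item[(F1)] If a function is analytic in a disc and bounded there by the $(-k)$th power of the distance to a line, then on the concentric disc of half the radius it is bounded by a constant depending only on $k$ and the radius. (Apply the sub-mean inequality to the $1/(2k)$th power of its modulus.)
\item[(F2)] If the kernels of determinantal processes converge locally uniformly, and the expected number of points in $(T,\infty)$ is uniformly small for large $T$, then the top points converge in law.
\end{itemize}

\section{Proof of Theorems~\ref{t:edge} and~\ref{t:out}: sub-critical and super-critical cases}\label{s:out}

\subsection{A contour integral for the outliers}

Suppose first that all $m$ spikes tend to the same number $a>0$, and write $G,H$ for $G(\cdot;a),H(\cdot;a)$. For $\alpha\in\R^m$ and $z\in\C^m$ let
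\[
 \I(\alpha,z)=\int_{U(m)}e^{\Tr(\diag(\alpha)O\diag(z)O^*)}\,dO,\qquad \I_n(z)=\I\big((n(a_j-a))_j,\,z\big).
\]
On bounded sets $|\I_n|\le e^{o(n)}$, and $\I_n\ge e^{-o(n)}$ at real points.

For distinct spikes, the Harish-Chandra--Itzykson--Zuber (HCIZ) formula shows that the eigenvalues $y\in[-B,B]^N$ have density proportional to $\Delta(y)\det[\varphi_i(y_l)]\prod e^{-nV(y_l)}$. Here the functions $\varphi_i$ are $1,y,\dots,y^{N-m-1},e^{na_1y},\dots,e^{na_my}$. Let $\chi_y(z)=\prod(z-y_l)$. Multiply $[\varphi_i(y_l)]$ by the matrix $[y_l^{j-1}/\chi_y'(y_l)]$, whose determinant is $\pm1/\Delta(y)$. The product has entries $\frac1{2\pi i}\oint\varphi_i(z)z^{j-1}dz/\chi_y(z)$. In a polynomial row these equal $0$ for $i+j\le N$ and $1$ for $i+j=N+1$. So only an $m\times m$ determinant remains. By Andr\'eief's identity and the HCIZ formula for $U(m)$, the density is a constant multiple of
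\begin{equation}\label{dens}
 \Delta(y)^2\prod_le^{-nV(y_l)}\oint\Delta(z)^2\,\I_n(z)\prod_{j=1}^m\frac{e^{naz_j}\,dz_j}{2\pi i\,\chi_y(z_j)},
\end{equation}
where the contours surround $[-B,B]$. By continuity this also holds when spikes coincide. Since \eqref{dens} has constant sign, we need not keep track of overall signs.

Fix $b>\e$ with $\phi(b)>0$. Suppose that exactly $k$ eigenvalues $x_1>\dots>x_k$ exceed $b$, and call the others $\lambda$. Let $F(\lambda)$ be a test function with $|F|\le1$. All estimates are uniform in $F$, so they are estimates in total variation. With $\E_{N-k}$ and $D_N$ referring to the weight $e^{-nV}1_{[-B,b]}$, put
\[
 \Lambda_k(x,z;F)=\frac{D_{N-k}}{D_N}e^{kn\ell}\;\E_{N-k}\Big[F\prod_{i=1}^k\big(\chi(x_i)e^{-ng(x_i)}\big)^2\prod_{j=1}^m\big(\chi(z_j)e^{-ng(z_j)}\big)^{-1}\Big].
\]
Integrate \eqref{dens} against $F$ over $\lambda$, and divide by $D_Ne^{-mn\ell}$. The result is
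\begin{equation}\label{rho}
 \rho_k(x;F)=\Delta(x)^2\prod_{i=1}^ke^{-n\phi(x_i)}\oint\Delta(z)^2\,\I_n(z)\,\Lambda_k(x,z;F)\prod_{j=1}^m\frac{e^{nH(z_j)}\,dz_j}{2\pi i\prod_i(z_j-x_i)} .
\end{equation}

\begin{lemma}\label{l:Lambda}
Fix $k$. Let the coordinates of $(x,z)$ range over a compact subset of $\C\setminus[-B,b]$. Let $(x^\circ,z^\circ)$ be such a point with coordinates in $(b,\infty)$, and let $d$ be its distance from $(x,z)$. Put $\Lambda^\circ=\Lambda_k(x^\circ,z^\circ;1)$. Then $n^{-C}\le\Lambda^\circ\le n^C$, and
\[
 |\Lambda_k(x,z;F)|\le\Lambda^\circ n^{Cd},\qquad \Lambda_k(x,z;F)=\Lambda^\circ\big(\E^\circ F+O(d\log n)\big)\quad\text{if }d\le1/\log n .
\]
Here $\E^\circ$ is the admissible ensemble of $N-k$ points with $f_n(\lambda)=\prod(x_i^\circ-\lambda)^2/\prod(z_j^\circ-\lambda)$. Under {\rm(A)}, $\Lambda^\circ\asymp1$.
\end{lemma}

\begin{proof}
Let $S=2\sum_i(\log|\chi(x_i)|-nU(x_i))-\sum_j(\log|\chi(z_j)|-nU(z_j))$. Tilting $\E_{N-k}$ by $e^{tS}$, $0\le t\le1$, gives an admissible ensemble $\E^{(t)}$. We have $\log\E_{N-k}e^S=\int_0^1\E^{(t)}S\,dt$, and its gradient in $(x,z)$ is $\E^{(1)}\nabla S$. Both are $O(\log n)$ by Proposition~\ref{p:macro}(c). With Proposition~\ref{p:macro}(b) this gives the two inequalities, and under (A) it gives $\Lambda^\circ\asymp1$. Finally, $\Lambda_k$ is analytic in $(x,z)$ and equals $\Lambda^\circ\E^\circ F$ at $(x^\circ,z^\circ)$. Cauchy's estimate on a polydisc of radius $2/\log n$ gives the expansion.
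\end{proof}

For $c>b$ let $\Sigma_c$ be the boundary of the rectangle $[-Y,c]\times[-Y,Y]$, with $Y$ a large constant. We have $U(c+iy)-U(c)\ge c_0y^2$ on the right side, and $U\ge\log(Y-B)$ on the other three. Hence
\begin{equation}\label{descent}
 \Re H(z)\le H(c)-c_0|z-c|^2,\qquad z\in\Sigma_c .
\end{equation}
We move the contours in \eqref{rho} to $\Sigma_c$ and collect the residues at the points $x_i>c$. Because of the factor $\Delta(z)^2$, each $x_i$ is used at most once. So $\rho_k$ is a finite sum of terms indexed by the set $S$ of used indices. In each term, a used point carries the factor $e^{nG(x_i)}$ and an unused point the factor $e^{-n\phi(x_i)}$. The denominators $x_i-x_{i'}$ created by the residues are cancelled by $\Delta(x)^2$. The term in which all $k$ points are used is
\begin{equation}\label{main}
 \tilde\rho_k(x;F)=\pm\frac{m!}{(m-k)!}\Delta(x)^2\prod_ie^{nG(x_i)}\oint_{\Sigma_c}\Delta(z)^2\prod_{i,j}(x_i-z_j)\,\I_n(x,z)\,\Lambda_k(x,(x,z);F)\prod_{j=1}^{m-k}\frac{e^{nH(z_j)}dz_j}{2\pi i}.
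\end{equation}

\subsection{Localization}

Assume that either $a>a_c$, or $a\le a_c$ and $a<\ha$. Put
\[
 \mathcal M=\max\Big\{H(c(a)),\ \max_{x\ge c(a)}G(x)\Big\},\qquad X=\{x\ge c(a):G(x)=\mathcal M\}.
\]
If $a>a_c$, choose $c\ge c(a)$ with $\he<c<\min X$ and $H(c)<\mathcal M$. Otherwise let $c=c(a)$, so that $H(c)=\mathcal M$. Fix $b\in(\he,c)$, and a small neighborhood $\cX$ of $X$ whose closure lies in $(c,B)$.

\begin{prop}\label{p:loc}
The probability that more than $m$ eigenvalues exceed $b$ is exponentially small. For $k\le m$, the measure $\rho_k\,dx$ differs from $1_{\cX^k}\tilde\rho_k\,dx$ by a measure of total variation $O(e^{n(m\mathcal M-\epsilon)})$. If $a>a_c$, the same bound holds for the whole of $\rho_k$ when $k<m$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:comp}(b), $\lambda_{m+1}$ is dominated by the top point of a source-free ensemble. Since $\phi>0$ on $[b,B]$, the first claim follows from Proposition~\ref{p:macro}(a).

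Let $\eta>0$ be small. Given $x$, choose $c'\in[c,c+\eta]$ at distance at least $\eta/(2k+2)$ from every $x_i$, with $c'=c$ if $x\in\cX^k$. Expand $\rho_k$ using $\Sigma_{c'}$. If $x_i<b+\eta$ we bound $\chi(x_i)$ by $\chi(b+\eta)$, at the cost of a factor $e^{C\eta n}$. By Lemma~\ref{l:Lambda} and \eqref{descent}, the term indexed by $S$ is at most
\[
 \exp\Big\{n\Big(\sum_{i\in S}G(x_i)+(m-|S|)H(c)-\sum_{i\notin S}\phi(x_i)+C\eta+o(1)\Big)\Big\}.
\]
Each of the first $m$ summands is at most $\mathcal M$. We lose a fixed amount, independent of $\eta$, if some point is unused, if some used point is outside $\cX$, or if $|S|<m$ and $H(c)<\mathcal M$. Taking $\eta$ small proves the proposition.
\end{proof}

These errors are negligible as soon as the main terms have total mass at least $e^{n(m\mathcal M-o(1))}$. We now check this in two cases.

\emph{The case $a>a_c$.} The only main term is
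\begin{equation}\label{super}
 \tilde\rho_m(x;F)=\pm m!\,\Delta(x)^2\,\I_n(x)\,\Lambda_m(x,x;F)\prod_ie^{nG(x_i)} .
\end{equation}
For $F=1$ it has constant sign, and it has the required mass by Lemma~\ref{l:Lambda} and the continuity of $G$. Thus, up to an exponentially small error, exactly $m$ eigenvalues exceed $b$. Given these, the others form the admissible ensemble with $f_n(\lambda)=\prod(x_i-\lambda)$.

\emph{The case $a_1=\dots=a_m=a<\min(a_c,\ha)$.} Now $X$ is empty, $\I_n=1$, and only $k=0$ remains. Substitute $z_j=c+i\eta_j/\sqrt n$. Since
\begin{equation}\label{absorb}
 n^{Cd}e^{-c_0nd^2}\le C'e^{-c_0nd^2/2},
\end{equation}
Lemma~\ref{l:Lambda} and \eqref{descent} justify dominated convergence, and
\[
 \tilde\rho_0(F)=\pm\frac{e^{nm\mathcal M}\Lambda^\circ}{(2\pi)^mn^{m^2/2}}\Big(\E^\circ F\int_{\R^m}\Delta(\eta)^2e^{-H''(c)|\eta|^2/2}d\eta+o(1)\Big).
\]
So the eigenvalue law is $o(1)$-close in total variation to the admissible ensemble with $f_n(\lambda)=(c-\lambda)^{-m}$.

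\subsection{Proof of Theorem~\ref{t:edge}}

Choose $0<a'<a_c<a''$ such that, for large $n$, $a_j>a''$ for $j\le p$ and $a_j<a'$ for $j>p$. Recall that $a_c\le\ha$.

Delete the $p$ large spikes and raise the others to $a'$. By Theorem~\ref{t:comp}, $(\lambda_{p+j})_j$ is dominated by the eigenvalues of the resulting model. That model is close to an admissible ensemble by the second case above.

Next delete the $m-p$ small spikes and lower the others to $a''$. The eigenvalues of this model are dominated by $(\lambda_j)_j$. By the first case, exactly $p$ of them exceed a fixed $b>\he$, and the rest form, conditionally, an admissible ensemble.

By Proposition~\ref{p:edge}, both bounds for the joint distribution function of $(\lambda_{p+j})_j$ converge to that of the edge process. \qed

\subsection{Proof of Theorem~\ref{t:out}}

Suppose first that all $\alpha_j$ are finite. Substitute $x_i=x_0+\xi_i/\sqrt{n\sigma}$ in \eqref{super}. After removing a factor independent of $\xi$, the function $\I_n(x)$ converges to $\I(\alpha,\xi)$ and is bounded by $e^{C|\xi|}$. Also $G(x)\le\mathcal M-c_0(x-x_0)^2$ on $\cX$. By Lemma~\ref{l:Lambda} and \eqref{absorb}, the density of $\xi$ converges in $L^1$ to a multiple of $\Delta(\xi)^2\I(\alpha,\xi)e^{-|\xi|^2/2}$. This is the eigenvalue density of $\mathrm{GUE}_m+\diag(\alpha)$.

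In general let $\alpha$ be the list of finite limits, let $q=m-p-r$, and fix a large $L$. Delete the $p$ top spikes and raise the $q$ bottom spikes to $a-L\sqrt{\sigma/n}$. This bounds $(\lambda_{p+j})_{j\le r}$ from above by a vector whose scaled limit consists of the top $r$ eigenvalues of $\mathrm{GUE}_{r+q}+\diag(\alpha,-L,\dots,-L)$. Next delete the $q$ bottom spikes and lower the $p$ top spikes to $a+L\sqrt{\sigma/n}$. This gives a lower bound whose limit consists of the bottom $r$ eigenvalues of $\mathrm{GUE}_{p+r}+\diag(L,\dots,L,\alpha)$. As $L\to\infty$, both converge to the eigenvalues of the block $\mathrm{GUE}_r+\diag(\alpha)$. \qed

\section{Proof of Theorem~\ref{t:jump}: jump transitions}\label{s:jump}

We know the averages $\Lambda^\circ$ only up to powers of $n$, but their second differences can be bounded.

\begin{lemma}\label{l:conc}
Fix $y_1,y_2>b$. For $t\in\R^2$ let $D_N(t)$ be the partition function of the weight $(y_1-\lambda)^{t_1}(y_2-\lambda)^{t_2}e^{-nV(\lambda)}1_{[-B,b]}$. For bounded $t,t'$ and $\iota\in\{0,1\}$,
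\[
 D_{N-\iota}(t+t')\,D_{N+\iota}(t-t')\le CD_N(t)^2 .
\]
\end{lemma}

\begin{proof}
The extremal property of monic orthogonal polynomials gives $h_N(t)\le B^2h_{N-1}(t)$ and $h_N(t+t')\asymp h_N(t)$. For a function $f$ with Lipschitz constant $1$, the Christoffel--Darboux formula gives the well-known bound (see, e.g., \cite{BD})
\[
 \operatorname{Var}\sum f(\lambda_i)=\frac12\iint(f(x)-f(y))^2K_N(x,y)^2w(x)w(y)\,dx\,dy\le\frac{h_N}{h_{N-1}}\le B^2 .
\]
So the Hessian of $\log D_N(t)$ is bounded, which is the case $\iota=0$. For $\iota=1$ there is an additional factor $h_N(t-t')/h_{N-1}(t+t')\le C$.
\end{proof}

Let $a_j=a+(\tau+\alpha_j)/n$ with $\tau=O(\log n)$, so that $\I_n(y)=e^{\tau\sum y_j}\I(\alpha,y)$. In case (ii), letting $a\downarrow a_c$ in \eqref{ac} shows that $G(x_2)=H(x_1)=\mathcal M$. So Proposition~\ref{p:loc} applies with $X=\{x_1,x_2\}$ in case (i) and $X=\{x_2\}$ in case (ii).

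Consider the part of the main terms in which $l$ outliers are near $x_2$. There are $m-l$ further variables near $x_1$. In case (i) they are outliers in \eqref{super}. In case (ii) they are the contour variables in \eqref{main}. Rescale all $m$ variables by $n^{-1/2}$ around their centers. The factor $e^{\tau\sum y_j}$ varies by at most $n^{Cd}$, so Lemma~\ref{l:Lambda} and \eqref{absorb} again justify dominated convergence. Each of the two groups of variables produces a squared Vandermonde determinant times a Gaussian. The factors that couple the groups tend to nonzero constants, and $\I(\alpha,\cdot)$ tends to $e^{x_1\sum\alpha_j}R_l$. Apart from the common factor $e^{nm\mathcal M+mx_1\tau+x_1\sum\alpha_j}$, the mass of this part is
\[
 (1+o(1))\,W_lR_l,\qquad W_l=\gamma_l\,\Lambda^{(l)}\,n^{-(l^2+(m-l)^2)/2}\,e^{l(x_2-x_1)\tau}.
\]
Here $\gamma_l>0$ is independent of $n,\tau,\alpha$, and $\Lambda^{(l)}=n^{O(1)}$ is the value of $\Lambda^\circ$ at the centers. In particular the errors in Proposition~\ref{p:loc} are negligible.

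The same computation with a test function $F$ identifies the normalized law of this part. It is close in total variation to the product of the GUE laws for the rescaled outliers and an admissible ensemble for the other eigenvalues. With Proposition~\ref{p:edge} this gives the conditional statements.

Define $\tau_n$ by the equation $W_k=W_{k-1}$. Then $\tau_n=O(\log n)$. Up to a factor that is geometric in $l$, the number $\Lambda^{(l)}$ equals $D_{N-m}(m-l,l)$ in case (i) and $D_{N-l}(l-m,l)$ in case (ii), with $y_i=x_i$. So Lemma~\ref{l:conc} gives $W_{l+1}W_{l-1}\le Cn^{-2}W_l^2$. Hence $W_l=O(n^{-2}W_k)$ for all $l\ne k-1,k$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{t:bbp}: critical case 1}\label{s:bbp}

We work in the variable $\zeta$, with the weight $e^{-nV}1_{[-B,B]}$. Here $P$ is linear with slope $\ha$. For $a=\ha+\beta\alpha n^{-1/3}$, the function $e^{naz}$ is therefore a constant multiple of $e^{P_n(\zeta)+\alpha\zeta}$.

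Let $\Sigma$ be the image of the boundary of the rectangle $[-Y,\e]\times[-Y,Y]$. We have $U(\e+iy)-U(\e)\ge c_0\,\mu([\e-|y|,\e])$, and $u\ge1$ on the other three sides if $Y$ is large. Also $u-r=G(\cdot;\ha)-G(\e;\ha)$ on $[\e,B]$, and $u\le0$ there by the concavity of $g$. With Lemma~\ref{l:scale} and the hypothesis on $G$ we obtain
\begin{equation}\label{decay}
 u_n(\zeta)\ge c_0|\zeta|^{3/2}\ \text{ on }\Sigma,\qquad u_n(y)\le0,\quad u_n(y)-r_n(y)\le-c_0y^{3/2}\ \text{ on }I_n^+:=I_n\cap[0,\infty).
\end{equation}

\subsection{Finite parameters}

Assume that all $\alpha_j$ are finite, and let $\alpha_{j,n}=\beta^{-1}n^{1/3}(a_j-\ha)$. The eigenvalues form a biorthogonal ensemble. One of its two spaces consists of the polynomials of degree less than $N$. The other is spanned by the polynomials of degree less than $N-m$ and by the divided differences $[\alpha_{1,n},\dots,\alpha_{k,n}]\,e^{P_n+\alpha\zeta}$, $k\le m$, taken in $\alpha$.

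Let $t_1,\dots,t_m$ be a basis of the span of $p_{N-m},\dots,p_{N-1}$. Put $\hat t_j=e^{-P_n}t_j$ and
\[
 \Gamma_j(\alpha)=\int\hat t_j(y)e^{\alpha y}\hat\omega(y)\,dy,\qquad \Phi_\alpha(x)=e^{\alpha x}-\int\hat K_{N-m}(x,y)e^{\alpha y}\hat\omega(y)\,dy .
\]
After subtracting from each exponential its projection on the polynomials of degree less than $N-m$, the Gram matrix of the two spaces is block diagonal. So a correlation kernel with respect to $\hat\omega$ is
\begin{equation}\label{KA}
 \hat K_{N-m}(x,y)+\sum_{j,k}\hat t_j(x)\,(\mathbf B^{-1})_{kj}\,[\alpha_{1,n},\dots,\alpha_{k,n}]\Phi_\alpha(y),\qquad \mathbf B_{jk}=[\alpha_{1,n},\dots,\alpha_{k,n}]\Gamma_j .
\end{equation}
All limits below are locally uniform in $\alpha\in\C$, so they pass to divided differences.

\emph{The functions $\Gamma_j$.} For a fixed integer $l\ge0$, Cauchy's formula gives
\[
 \int y^l\hat\bp(y)e^{\alpha y}\hat\omega(y)\,dy=\frac1{2\pi i}\oint_\Sigma z^l\hat\bq(z)e^{\alpha z}\,dz+\int_{I_n^+}y^l\hat\bp(y)e^{\alpha y}\hat\omega(y)\,dy .
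\]
By Proposition~\ref{p:edge} and \eqref{decay}, the right side converges to the same expression with $\bq_*$ on $i\R$ and $\bp_*$ on $(0,\infty)$. For $\alpha>0$ we can fold $i\R$ onto the negative axis and obtain $\int_\R y^l\bp_*(y)e^{\alpha y}dy$. The limit is entire in $\alpha$, and $\int\Ai(y)e^{\alpha y}dy=e^{\alpha^3/3}$. Hence for all $\alpha$ the limit is
\begin{equation}\label{Gamma}
 \partial_\alpha^l\big(e^{\alpha^3/3},\,-\alpha e^{\alpha^3/3}\big)^t .
\end{equation}

\emph{Choice of the basis.} Let $N'=N-\lceil m/2\rceil$, and form $\hat\bp$ with the index $N'$. For the $\hat t_j$ take the entries of $\zeta^l\hat\bp$, $0\le l<\lfloor m/2\rfloor$. If $m$ is odd, add a multiple of $\zeta^{\lfloor m/2\rfloor}e^{-P_n}p_{N'}$. The corresponding polynomials have degree less than $N$ and are orthogonal to those of degree less than $N-m$.

To identify the limit of the additional function, choose a positive multiple of $e^{-P_n}p_{N'}$ of the form $\mathbf c_n\cdot\hat\bp$ with $|\mathbf c_n|=1$. For $\nu>0$ we have $\int p_{N'}(y)e^{\nu y}\omega\,dy>0$. Indeed, subtracting the interpolant of $e^{\nu y}$ at the zeros of $p_{N'}$ leaves $p_{N'}$ times a positive function. By \eqref{Gamma}, any limit point $(c_1,c_2)$ of $\mathbf c_n$ satisfies $c_1-\alpha c_2\ge0$ for all real $\alpha$. Hence $\mathbf c_n\to(1,0)$.

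Using $\Ai''(x)=x\Ai(x)$, we conclude that
\[
 \hat t_j\to Q_j(-\partial)\Ai,\qquad \Gamma_j(\alpha)\to Q_j(\alpha)e^{\alpha^3/3},
\]
for certain polynomials $Q_j$ of degree exactly $j-1$. The limit of $\det\mathbf B$ is a nonzero constant times $\prod e^{\alpha_j^3/3}$. In particular the $t_j$ are a basis for large $n$, and $\mathbf B^{-1}$ converges.

\emph{The functions $\Phi_\alpha$.} Now form $\hat\bp,\hat\bq$ with the index $N-m$. For $x\notin\Sigma$, Cauchy's formula and \eqref{CD} give
\[
 \Phi_\alpha(x)=e^{\alpha x}1_{\{x\text{ outside }\Sigma\}}+\frac1{2\pi i}\oint_\Sigma\frac{\hat\bp(x)\wedge\hat\bq(z)}{z-x}e^{\alpha z}dz-\int_{I_n^+}\hat K_{N-m}(x,y)e^{\alpha y}\hat\omega(y)\,dy .
\]
By Proposition~\ref{p:edge} and \eqref{decay}, this converges for $\Re x\ne0$ and is $O(1+1/|\Re x|)$ on bounded sets. By (F1), the entire functions $\Phi_\alpha$ converge locally uniformly. The same formula gives $|\Phi_\alpha(x)|\le Ce^{Cx}$ for $x\in I_n^+$, $x\ge1$. For $\alpha>0$ and $x>0$ we fold the contour as before and find the limit
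\[
 e^{\alpha x}-\int_\R K^{(3/2)}(x,y)e^{\alpha y}dy=e^{\alpha x}-e^{\alpha^3/3}\int_0^\infty\Ai(x+y)e^{-\alpha y}dy=\frac{e^{\alpha^3/3}}{2\pi i}\int\frac{e^{-t^3/3+xt}}{t-\alpha}\,dt,
\]
with the $t$-contour to the right of $\alpha$. By analyticity the last expression is the limit for all $\alpha$ and $x$.

\emph{The kernel.} It follows that \eqref{KA} converges locally uniformly, and that the limit is continuous in $\alpha$. For distinct $\alpha_j$, with Lagrange basis polynomials $L_j$, the limit is
\[
 K^{(3/2)}(x,y)+\sum_jL_j(-\partial)\Ai(x)\,\frac1{2\pi i}\int\frac{e^{-t^3/3+yt}}{t-\alpha_j}\,dt .
\]
This equals \eqref{Kalpha}, because
\[
 \frac1{v-t}+\sum_j\frac{L_j(v)}{t-\alpha_j}=\frac1{v-t}\prod_j\frac{v-\alpha_j}{t-\alpha_j}.
\]
By \eqref{apriori} and \eqref{decay}, the one-point function is at most $Ce^{Cx-c_0x^{3/2}}$ for $x\ge1$. So (F2) proves the theorem for finite parameters.

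\subsection{Infinite parameters}

Fix levels $T_1,\dots,T_J$. Let $\cN^{(n)}$ be the vector of the numbers of rescaled eigenvalues above these levels, and let $\cN_\alpha$ be the same vector for the kernel $K_\alpha$. Let $L^+$ be a list of $p$ large positive numbers, and $L^-$ a list of large negative numbers, one for each limit equal to $-\infty$. Use Theorem~\ref{t:comp} as in the proof of Theorem~\ref{t:out}. For an increasing function $F$ with values in $[0,1]$, we find that $\E F(\cN_\alpha)$ and all limit points of $\E F(\cN^{(n)}-p)$ lie between
\[
 \E F(\cN_{(L^+,\alpha)}-p)\qquad\text{and}\qquad\E F(\cN_{(\alpha,L^-)}).
\]
On integer vectors, the sum of the coordinates minus $F$ is also increasing. So the gap between these two numbers is at most
\begin{equation}\label{gap}
 \sum_{j=1}^J\big(\mathfrak m_{(\alpha,L^-)}(T_j)-\mathfrak m_{(L^+,\alpha)}(T_j)+p\big),
\end{equation}
where
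\[
 \mathfrak m_\alpha(T)=\int_T^\infty K_\alpha(x,x)\,dx=\frac1{(2\pi i)^2}\iint e^{v^3/3-t^3/3-T(v-t)}\prod_j\frac{v-\alpha_j}{t-\alpha_j}\,\frac{dv\,dt}{(v-t)^2}.
\]
Adjoin one parameter $L$ to $\alpha$. As $L\to-\infty$, dominated convergence gives $\mathfrak m_{(\alpha,L)}\to\mathfrak m_\alpha$. For $L\to+\infty$, move both contours to fixed positions on the left of $L$. The double integral tends to $\mathfrak m_\alpha$. The residue at $t=L$ is a $v$-integral with a simple pole at $v=L$, and it equals $1+O(e^{-L^3/3+TL})$. So $\mathfrak m_{(L,\alpha)}\to1+\mathfrak m_\alpha$. Sending the entries of $L^\pm$ to infinity one at a time makes \eqref{gap} arbitrarily small. \qed

\section{Proof of Theorem~\ref{t:new}: critical case 2}\label{s:new}

Take $a=\ha$ and $\mathcal M=H(\he)=G(\he)$. We have $H'(\he)=0$ and $H''(\he)=\kappa$. If $b>\e$ is close enough to $\he$, the hypotheses give
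\begin{equation}\label{quad}
 \phi(x)\ge c_0(x-\he)^2\ \text{ on }[b,B],\qquad G(x)\le\mathcal M-c_0(x-\he)^2\ \text{ on }[\he,B].
\end{equation}

We first show that $\cN$ is bounded with high probability. For the source-free ensemble on $[-B,B]$, the function $K_N(x,y)e^{n(\ell-g(x)-g(y))}$ is analytic and bounded by $n^{C_0}$ in a fixed complex neighborhood of $[b,B]^2$, by Proposition~\ref{p:macro}(a). Taking divided differences of rows and columns, we see that the $k$-point function is at most $C_kn^{C_0k}\Delta(x)^2\prod e^{-n\phi(x_i)}$. Its integral over $[b,B]^k$ is $O(n^{C_0k-k^2/2})$, which tends to zero for a fixed large $k$. By Theorem~\ref{t:comp}(b) the source adds at most $m$ points. So there is a constant $k_0$ with $\Prob(\cN\le k_0)\to1$.

Now fix $k$, and substitute $x_i=\he+\xi_i/\sqrt n$ and $z_j=\he+\zeta_j/\sqrt n$ in \eqref{rho}. Then $\I_n(z)=e^{\sqrt n\,\he\sum\alpha_j}\I(\alpha,\zeta)$. The rational factors and the differentials produce the power $n^{-(k^2-km+m^2)/2}$.

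Given $\xi$, choose $t\in[0,1]$ at distance at least $1/(2k+2)$ from every $\xi_i$, and move the contours to $\Sigma_c$ with $c=\he+t/\sqrt n$. As in Proposition~\ref{p:loc}, configurations with some $x_i$ near $b$ contribute $O(e^{n(m\mathcal M-\epsilon)})$. For the others, a used point satisfies $x_i>\he$. By \eqref{quad} and \eqref{descent}, every variable in every term, whether a used point, an unused point or a contour variable, therefore carries a Gaussian factor. The remaining factors grow at most exponentially in $|\xi|+|\zeta|$, by Lemma~\ref{l:Lambda}. So dominated convergence applies to each term. In the limit we recombine the terms by moving the contours back to the right of all $\xi_i$.

Apart from a factor independent of $k$, the measure $\rho_k(x;F)\,dx$ is thus
\[
 \Lambda^{(k)}n^{-(k^2-km+m^2)/2}\Big(\E^\circ F\cdot\Delta(\xi)^2e^{-\sigma|\xi|^2/2}J_k(\xi)\,d\xi+o(1)\Big),
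\]
with the error in total variation. Here $\Lambda^{(k)}$ and $\E^\circ$ are taken at the point with all coordinates equal to $\he$, and
\[
 J_k(\xi)=\int_{(t+i\R)^m}\Delta(\zeta)^2\,\I(\alpha,\zeta)\prod_j\frac{e^{\kappa\zeta_j^2/2}\,d\zeta_j}{2\pi i\prod_i(\zeta_j-\xi_i)},\qquad t>\max_i\xi_i .
\]

By Weyl's integration formula, $J_k$ is a nonzero constant times
\[
 \int e^{\kappa\Tr Z^2/2+\Tr(\diag(\alpha)Z)}\prod_i\det(Z-\xi_i)^{-1}\,dY,\qquad Z=t+iY,
\]
the integral being over $m\times m$ Hermitian matrices $Y$. Write
\[
 \det(Z-\xi_i)^{-1}=\pi^{-m}\int_{\C^m}e^{-w_i^*(Z-\xi_i)w_i}\,dw_i,
\]
let $W$ have columns $w_i$, and perform the Gaussian integral over $Y$. We find that $J_k$ is a nonzero constant times
\[
 \int\exp\Big(\Tr W\diag(\xi)W^*-\frac1{2\kappa}\Tr\big(WW^*-\diag(\alpha)\big)^2\Big)dW>0 .
\]
So $\Delta(\xi)^2e^{-\sigma|\xi|^2/2}J_k(\xi)$ is proportional to the eigenvalue density of $X$ under \eqref{XW}. With Proposition~\ref{p:edge} this proves (b).

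For $k\le k_0$, the probabilities $\Prob(\cN=k)$ are proportional, up to bounded factors, to
\[
 W_k=\Lambda^{(k)}n^{-(k-m/2)^2/2}.
\]
Up to a geometric factor, $\Lambda^{(k)}=D_{N-k}(2k-m,0)$ with $y_1=\he$. Lemma~\ref{l:conc} gives $W_{k+1}W_{k-1}\le Cn^{-1}W_k^2$, so all but two adjacent values of $k$ are negligible. Under (A) we have $\Lambda^{(k)}\asymp1$ by Lemma~\ref{l:Lambda}, and the dominant values are those closest to $m/2$. This proves (a). \qed

\section{Estimates for the orthogonal polynomials}\label{s:proofs}

Fix $\theta\in(0,1)$ smaller than the H\"older exponents that occur. We use the following barrier estimate.
\begin{itemize}
\item[(F3)] Let $v$ be subharmonic near the disc $|\zeta-\xi|\le1$, where $\xi$ is real. If $v(\zeta)\le A|\zeta-\xi|^\theta$ on the boundary circle and on the real diameter, then $v(\zeta)\le A|\zeta-\xi|^\theta/\cos(\pi\theta/2)$ in the whole disc.
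\end{itemize}
This follows by comparison with $\Re(\mp i(\zeta-\xi))^\theta$ on the two half-discs.

\subsection{Proof of Proposition~\ref{p:macro}}

Since $\phi\ge0$, (F3) gives
\begin{equation}\label{bar0}
 U(z)\le\tfrac12(V(x)+\ell)+C|z-x|^\theta,\qquad x\in[-B,B],\quad|z-x|\le1 .
\end{equation}

(a) Let $\deg p<N$, and let $M$ be the maximum of $|p|e^{-NU}$ on $\supp\mu$, attained at $x_0$. By the maximum principle, $|p|\le Me^{NU}$ on $\C$. By \eqref{bar0}, $|p|\le C|p(x_0)|$ on the disc of radius $n^{-1/\theta}$ about $x_0$. Cauchy's estimate then gives $|p|\ge|p(x_0)|/2$ on an interval of length $c_0n^{-1/\theta}$. On that interval $w\ge c_0e^{n\ell-2nU(x_0)}$. Thus $M^2\le Cn^{1/\theta}e^{-n\ell}\int|p|^2w$. This proves (a), because $K_N(z,\bar z)$ is the supremum of $|p(z)|^2/\int|p|^2w$.

(b) Let $\Pi$ be the monic polynomial of degree $N$ with zeros at the $N$-quantiles of $\mu$. Its zero counting function differs from that of $N\mu$ by at most $1$. So $|\log|\Pi(z)|-NU(z)|$ is at most the total variation of $\log|z-\cdot|$ on $[-B,B]$. For $z=x+in^{-1/\theta}$ this is $O(\log n)$. Since $|\Pi(x)|\le|\Pi(z)|$, \eqref{bar0} gives $|\Pi|^2w\le n^Ce^{n\ell}$. Hence $h_N\le n^Ce^{n\ell}$. Conversely, $\sqrt{h_N}|p_N|e^{-NU}$ equals $1$ at infinity, so it is at least $1$ somewhere on the circle $|z|=2B$. The lower bound follows from (a).

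(c) The function $f(z)=\E_N\log|\chi(z)|-NU(z)$ is harmonic off $[-B,b]$, including at infinity, where it vanishes. The identity $\E_N|\chi(z)|^2=h_NK_{N+1}(z,\bar z)$ and Jensen's inequality give $f\le C\log n$. Harnack's inequality, applied to $C\log n-f$, gives (c).

Now assume (A). Let $\varpi_z(x)\,dx$ be the harmonic measure of the complement of $\supp\mu$, seen from a point $z$ at a fixed distance from $\supp\mu$. The density $\varpi_z$ has at most inverse square root singularities. By subharmonicity and Jensen's inequality,
\[
 \log\big(|p(z)|^2e^{-2NU(z)}\big)\le\log\int_{\supp\mu}|p|^2e^{-2NU}dx+\int\varpi_z\log\varpi_z\,dx\le\log\int|p|^2w-n\ell+C .
\]
This is the improved form of (a). Next we use a result of \cite{DKMVZ} (Section 1 there, with the singular case proved in Section 5): for real analytic $V$, the leading coefficient of the $N$th orthonormal polynomial for $e^{-NV}dx$ on $\R$ is bounded above and below by constant multiples of $e^{-N\ell/2}$. As $w\le Ce^{-NV}$, it follows that $h_N\le Ce^{n\ell}$. The rest of the argument now gives $O(1)$ in (b) and (c). \qed

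\subsection{Proof of Lemma~\ref{l:scale}}

Under (A) we have $g(z)=\frac12(V(z)+\ell)-\varrho^{-1}\beta^\varrho(z-\e)^\varrho(1+O(z-\e))$ near $\e$, by \cite{DKM}. All claims follow from this.

Under (S), let $\e=0$. From $g''(z)=-2\int_0^\infty\mu([-t,0])(z+t)^{-3}dt$ we get $g''(z)\sim-\frac12\beta^{3/2}z^{-1/2}$ in sectors $|\arg z|\le\pi-\epsilon$. Hence, in such sectors,
\[
 g(z)=g(0)+g'(0+)z-\tfrac23\beta^{3/2}z^{3/2}+o(|z|^{3/2}).
\]
Since $\phi\ge0=\phi(0)$ to the right of $0$, we have $V'(0)\ge2g'(0+)$. The average of $U(x+it)-U(x)$ over $x\in[-2t,-t]$ is at most $C\int\min(1,t^2/y^2)\,d\mu(y)=O(t^{3/2})$. So some $x$ in this interval satisfies $U(x)\ge g(0)+g'(0+)x-Ct^{3/2}$. Then $\phi(x)\ge0$ gives $V'(0)\le2g'(0+)$ as $t\downarrow0$. This proves the limit for $u$; the limit for $r$ is \eqref{flat}. Finally, $U$ increases with $|\Im z|$ and $\Re P$ does not depend on $\Im z$. Hence $u(z)\le u(\Re z+i|z|)\le C|z|^{3/2}$. \qed

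\subsection{Scale invariant bounds}

We work in the variable $\zeta$, with $\|\cdot\|$ the norm of $L^2(\omega)$. Let $\nu$ be the image of $n\mu$. Then $U_n$ is the logarithmic potential of $\nu$ plus a constant, and $\nu([-t,0])\asymp t^\varrho$ for $0<t\le1/s$.

\begin{lemma}\label{l:bounds}
Fix an integer $k_0\ge0$.
\begin{itemize}
\item[\rm(a)] If $\deg p\le n+k_0$, then $|p(\zeta)|\le C\br\zeta^Ce^{U_n(\zeta)}\|p\|$ for all $\zeta\in\C$.
\item[\rm(b)] There is a polynomial $\Pi$ of degree at most $n-k_0$ such that $\|\Pi\|\le C$ and $|\Pi(\zeta)|\ge c_0L(\zeta)^{-C}e^{U_n(\zeta)}$ off $I_n$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:scale}, the H\"older continuity of $V$, and (F3), for $\xi\in I_n$ and $|\xi'-\xi|,|\zeta-\xi|\le1$ we have
\begin{equation}\label{bar1}
 |r_n(\xi')-r_n(\xi)|\le C\br\xi^\varrho|\xi'-\xi|^\theta,\qquad u_n(\zeta)\le\tfrac12r_n(\xi)+C\br\xi^\varrho|\zeta-\xi|^\theta .
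\end{equation}
Put $\delta(\zeta)=\br\zeta^{-\varrho/\theta}$ and $N_\delta(\zeta)=\int\log^+(\delta/|\zeta-y|)\,d\nu(y)$. By Jensen's formula, $N_\delta(\xi)$ is the mean of $u_n$ on the circle of radius $\delta$ about $\xi$, minus $u_n(\xi)$. On $\supp\nu$ we have $u_n=r_n/2$, so \eqref{bar1} gives $N_\delta(\xi)\le C\br\xi^\varrho\delta^\theta$ there. If $\xi$ is the point of $\supp\nu$ nearest to $\zeta$, then $N_\delta(\zeta)\le N_{2\delta}(\xi)$, and $N_\delta(\zeta)=0$ unless $|\zeta-\xi|<\delta$. Hence
\begin{equation}\label{Nd}
 N_{\delta(\zeta)}(\zeta)\le C,\qquad\zeta\in\C .
\end{equation}
In particular $\nu$ has no atoms.

Choose nodes $0=\gamma_1>\dots>\gamma_n$ in $\supp\nu$ with $\nu([\gamma_j,0])=j-1$, and put $\gamma_j=1-j$ for $j\le0$. For a fixed integer $k$ of either sign let
\[
 \Pi_k(\zeta)=A_n\prod_{j=1-k}^n(\zeta-\gamma_j),\qquad \Pi_k^\delta(\zeta)=A_n\prod_{j=1-k}^n\max(|\zeta-\gamma_j|,\delta),
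\]
where $A_n>0$ is fixed by $|\Pi_0(i)|=e^{U_n(i)}$. For $\delta\le1$, the function $y\mapsto\log\max(|\zeta-y|,\delta)-\log|i-y|$ is bounded by $\log(\br\zeta/\delta)$ in absolute value and has a bounded number of monotone pieces. The counting function of $\gamma_1,\dots,\gamma_n$ differs from that of $\nu$ by at most $1$. Integration by parts gives
\begin{equation}\label{atom}
 \big|\log\Pi_0^\delta(\zeta)-U_n(\zeta)-N_\delta(\zeta)\big|\le C\log(\br\zeta/\delta).
\end{equation}
The nodes with bounded index are bounded. So by \eqref{Nd} there is an exponent $K_1$, \emph{independent of $k$}, such that
\begin{equation}\label{two}
 \br\zeta^{k-K_1}\lesssim\Pi_k^{\delta(\zeta)}(\zeta)e^{-U_n(\zeta)}\lesssim\br\zeta^{k+K_1}.
\end{equation}
Here and below the constants in $\lesssim$ may depend on $k$.

For (b) take $\Pi=\Pi_{-k}$ with $k\ge\max(k_0,K_1+1)$. Since $e^{2U_n}\omega\le C$, \eqref{two} bounds $\|\Pi\|$. The lower bound is \eqref{atom} with $\delta=\min(1,\dist(\zeta,I_n))$.

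For (a) take $k>k_0$ large, and put $K_2=K_1+\varrho/\theta+\varrho+1$. For $j,l\ge1$ and $l\ne j$, the node $\gamma_l$ is the end farther from $\gamma_j$ of an interval of $\nu$-mass one, and these intervals do not overlap. The other nodes are at distance at least $1$ from all nodes. Therefore $\sum_{l\ne j}\log^+(\delta/|\gamma_j-\gamma_l|)\le N_\delta(\gamma_j)$ for $\delta\le1$. With \eqref{Nd} and \eqref{two} we get
\[
 |\Pi_k'(\gamma_j)|\gtrsim\br{\gamma_j}^{k-K_1}e^{U_n(\gamma_j)},\qquad \Big|\frac{\Pi_k(\zeta)}{\zeta-\gamma_j}\Big|\lesssim\br\zeta^{k+K_2}e^{U_n(\zeta)} .
\]
Let $f=pe^{-P_n}$ and $M=\max_j|f(\gamma_j)|e^{-u_n(\gamma_j)}\br{\gamma_j}^{K_2-k}$. Since $\sum_j\br{\gamma_j}^{-\varrho-1}\lesssim1$, Lagrange interpolation at the zeros of $\Pi_k$ yields
\begin{equation}\label{lag}
 |f(\zeta)|\lesssim M\br\zeta^{k+K_2}e^{u_n(\zeta)},\qquad\zeta\in\C .
\end{equation}
Let $M$ be attained at the node $\gamma$. On the disc of radius $\delta(\gamma)$ about $\gamma$ we have $e^{u_n}\lesssim e^{u_n(\gamma)}$, and $\hat\omega\gtrsim e^{-2u_n(\gamma)}$ on its diameter. This follows from \eqref{bar1} if $\gamma\in\supp\nu$, and from Lemma~\ref{l:scale} for the other nodes. So \eqref{lag} gives $|f|\lesssim\br\gamma^{2K_2}|f(\gamma)|$ on the disc. By Cauchy's estimate, $|f|\ge|f(\gamma)|/2$ on an interval of length $\gtrsim\br\gamma^{-3K_2}$. Hence $\|p\|^2\gtrsim M^2\br\gamma^{2k-5K_2}\ge M^2$ if $k\ge3K_2$. Now \eqref{lag} is (a).
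\end{proof}

\subsection{Proof of Proposition~\ref{p:edge}}

\emph{Step 1: a priori bounds.} The bound on $\hat K_N$ in \eqref{apriori} is Lemma~\ref{l:bounds}(a). Let $R_z(y)=1/(z-y)$, and let $\mathcal Q=1-K_N$ be the projection complementary to the polynomials of degree less than $N$. From \eqref{CD},
\[
 \bp_N(x)\wedge\bq_N(z)=(z-x)(\mathcal QR_z)(x),\qquad \bq_N(z')\wedge\bq_N(z)=(z-z')\int(\mathcal QR_{z'})(\mathcal QR_z)\,\omega .
\]
Let $\Pi$ be as in Lemma~\ref{l:bounds}(b), with $\deg\Pi\le N$. Then $R_z-\Pi R_z/\Pi(z)$ is a polynomial of degree less than $N$. So $\mathcal QR_z=\mathcal Q(\Pi R_z)/\Pi(z)$, and $\|\Pi R_z\|\le C/\dist(z,I_n)$. Lemma~\ref{l:bounds} now gives
\begin{align*}
 |\bp_N(x)\wedge\bp_N(y)|&\le C(\br x\br y)^Ce^{U_n(x)+U_n(y)},\\
 |\bp_N(x)\wedge\bq_N(z)|&\le C(\br xL(z))^Ce^{U_n(x)-U_n(z)},\\
 |\bq_N(z')\wedge\bq_N(z)|&\le C(L(z')L(z))^Ce^{-U_n(z')-U_n(z)} .
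\end{align*}
Let $\Psi_n=(e^{-P_n}\bp_N,\ e^{P_n}\bq_N)$ and $\Psi_*=(\bp_*,\bq_*)$. Both matrices have determinant $1$. Put $\mathbf G_n=\Psi_*(i)\Psi_n(i)^{-1}$. The entries of $\Psi_n(i)^{-1}\Psi_n(\zeta)$ are wedge products of the kind just estimated, and $u_n(i)$ is bounded. This proves \eqref{apriori}.

\emph{Step 2: subsequential limits.} By Montel's theorem, along a subsequence $\hat\bp\to\bp$ on $\C$ and $\hat\bq\to\bq$ on $\C\setminus\R$. For fixed $R$, the function
\[
 \hat\bq(z)-\int_{-R}^R\frac{\hat\bp(y)\hat\omega(y)}{z-y}\,dy
\]
is analytic in $|z|<R$. By (F1) it is locally bounded there, uniformly in $n$. This gives the logarithmic bound on $\hat\bq$, and it shows that $(\bp,\bq)$ satisfies (M1).

Hence $E=(\bp,\bq)\Psi_*^{-1}$ is entire, with $\det E=1$ and $E(i)=I$. Since $u_n\to-\Re\zeta^\varrho/\varrho$, the exponential factors in \eqref{apriori} and (M2) cancel in $E$. So $|E(\zeta)|\le C\br\zeta^C(1+1/|\Im\zeta|)^C$. By (F1) and Liouville's theorem, $E$ is a polynomial.

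\emph{Step 3: $E$ is constant.} The kernel $K(x,y)=\bp(x)\wedge\bp(y)/(x-y)$ is the locally uniform limit of $\hat K_N$, which is a projection in $L^2(\hat\omega)$. So $K$ is bounded on $L^2(\R)$. The kernel $K^{(\varrho)}$ is bounded too, by (M2), (M3) and the boundedness of the Hilbert transform on $L^2(\br x^{\pm1/2}dx)$. Their difference is
\begin{equation}\label{diff}
 K(x,y)-K^{(\varrho)}(x,y)=\bp_*(x)\wedge\Big[\frac{E(x)^{-1}E(y)-I}{x-y}\,\bp_*(y)\Big].
\end{equation}
The matrix in brackets is a polynomial in $x,y$. So \eqref{diff} is a finite sum $\sum_jf_j(x)g_j(y)$, where each $f_j$ and $g_j$ is a combination of the two entries of $\bp_*$ with polynomial coefficients.

No nontrivial combination of this kind lies in $L^2(\R)$. Indeed, by (M3) its two terms have different orders as $x\to-\infty$, and the larger one oscillates with amplitude at least $c_0|x|^{-1/4}$.

Take a representation of \eqref{diff} with as few terms as possible, so that the $g_j$ are linearly independent. If it is not empty, choose a bounded, compactly supported $\psi$ with $\int g_j\psi=\delta_{j1}$. Then $f_1=(K-K^{(\varrho)})\psi\in L^2(\R)$, a contradiction. So \eqref{diff} vanishes. The entries of $\bp_*$ are linearly independent over the polynomials, so $E(x)=E(y)$ for all $x,y$. Thus $E=I$, and the whole sequence converges to $\Psi_*$.

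\emph{Step 4: the top points.} We have $\hat K_N\to K^{(\varrho)}$ locally uniformly. By \eqref{apriori} the one-point function is at most $C\br x^Ce^{-n\phi(\e+sx)}$. By Lemma~\ref{l:scale}, $n\phi(\e+sx)\ge c_0x^\varrho$ for $0\le sx\le\epsilon$. It remains to bound the expected number of points in $[\e+\epsilon,b]$. Under (S) it is exponentially small, since $\phi>0$ there. Under (A) it is at most $C\int_{\e+\epsilon}^be^{-n\phi}dx$ by Proposition~\ref{p:macro}, and this tends to zero because $\phi$ has finitely many zeros in that interval. Now apply (F2). \qed

\section{Proof of Theorem~\ref{t:comp}}\label{s:comp}

A nonnegative function $f$ on $\R^d$ is MTP$_2$ if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, where in this section $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. We use two facts from \cite{KR}. Products and marginals of MTP$_2$ functions are MTP$_2$. Under an MTP$_2$ probability density, increasing functions are positively correlated. By the second fact, tilting such a density by an increasing function raises it in the order $\preceq$, and tilting by a decreasing function lowers it.

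Absorb the factor $n$ into $\ba$. On the chamber $y_1>\dots>y_N$ the eigenvalue density is proportional to $\Delta(y)\mathfrak D_\ba(y)\prod e^{-nV(y_i)}$, where
\[
 \mathfrak D_\ba(y)=\frac{\det[e^{a_iy_j}]}{\Delta(\ba)}=\int\exp\Big(\sum_{k=1}^Na_k\big(|y^{(k)}|-|y^{(k-1)}|\big)\Big)\,dy^{(1)}\cdots dy^{(N-1)} .
\]
The integral is the classical one over interlacing arrays $y^{(k)}\in\R^k$ with top row $y^{(N)}=y$. Here $|y^{(k)}|$ is the sum of the $k$th row, and $|y^{(0)}|=0$.

The interlacing constraint is a product of indicators $1_{\{s\ge t\}}$, each of which is MTP$_2$. The parameter $a_1$ enters only through the factor $e^{a_1y^{(1)}}$, which is MTP$_2$ in $(a_1,y^{(1)})$. The remaining factors are functions of one variable each. Hence $\mathfrak D_\ba(y)$ is MTP$_2$ in $(a_1,y)$. Since $\Delta(y)$ is MTP$_2$ on the chamber, so is the eigenvalue density. Moreover, writing $\ba=(a_1,\ba')$,
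\begin{equation}\label{ratio}
 \mathfrak D_{(t,\ba')}(y)/\mathfrak D_\ba(y)\quad\text{is increasing in $y$ for $t>a_1$, and decreasing for $t<a_1$}.
\end{equation}
As $\mathfrak D_\ba$ is symmetric in $\ba$, any coordinate can play the role of $a_1$. This proves (a).

For (b), expansion of the determinant along its first row gives
\[
 t^{N-1}e^{-ty_1}\mathfrak D_{(t,\ba')}(y)\to\mathfrak D_{\ba'}(y_2,\dots,y_N)\qquad\text{as }t\to+\infty .
\]
By \eqref{ratio}, for fixed $y_1$ the ratio $\mathfrak D_\ba(y)/\mathfrak D_{\ba'}(y_2,\dots,y_N)$ is therefore decreasing. Given $\lambda_1=y_1$, the law of $(\lambda_2,\dots,\lambda_N)$ is the law of $\lambda(\ba')$ tilted by this ratio times $\prod_{j\ge2}(y_1-y_j)_+$. This tilt is decreasing, which proves the first inequality. The second follows in the same way, by letting $t\to-\infty$ and conditioning on $\lambda_N$. The proof is unchanged if $e^{-nV}$ is restricted to an interval. \qed

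\end{document}
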